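# One Bragg peak and Fatou's lemma: a short proof that quasicrystals need not be hyperuniform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björklund and Hartnick proved that the diffraction of a cut-and-project process with an interval window can decay at the origin more slowly than every power, along a sequence of radii. We prove the full almost-everywhere form of their theorem from Parseval's identity and Fatou's lemma. The proof applies to all planar cut-and-project lattices and reaches the endpoint exponent. For the existence statement, a parity check replaces Fatou's lemma and gives an explicit example. We also give short proofs of their theorems on generic hyperuniformity and on positive asymptotic number variance.

## 1. Introduction

### Definitions

Call a lattice $\Gamma\subset\mathbb R^d\times\mathbb R^h$ *admissible* if it projects injectively to $\mathbb R^d$ and densely to $\mathbb R^h$. Write $D$ for its covolume and $\Gamma^\perp$ for its dual lattice. By density of the projection, every nonzero $(x,y)\in\Gamma^\perp$ has $x\ne0$.

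Let $W\subset\mathbb R^h$ be a bounded Borel set, the *window*. The *cut-and-project process* is the random set
$$\Lambda_\omega=\{s:\ (s,t)\in\Gamma+\omega,\ t\in W\},\qquad \omega\text{ uniform in }\mathbb R^{d+h}/\Gamma .$$
Its *centered diffraction* is the positive Radon measure $\sigma$ on $\mathbb R^d$ such that
$$\operatorname{Var}\Big(\sum_{s\in\Lambda_\omega}f(s)\Big)=\int|\hat f|^2\,d\sigma\qquad\text{for all }f\in C_c(\mathbb R^d),$$
where $\hat f(x)=\int f(s)e^{-2\pi i s\cdot x}ds$. This identity determines $\sigma$: polarizing with $f$ and its translates gives the Fourier transform of the finite measure $|\hat f|^2\sigma$.

Let $B_\varepsilon$ be the closed ball of radius $\varepsilon$ about $0$. The process is *hyperuniform* if $\sigma(B_\varepsilon)=o(\varepsilon^d)$ as $\varepsilon\to0$. For real $t$, let $\|t\|$ be the distance from $t$ to $\mathbb Z$.

### The theorem

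Take $d=h=1$, and write $\sigma_b$ for the centered diffraction with window $[-b,b]$. For irrational $a>0$, the lattice
$$\Gamma_a=\tfrac1{2a}\{(j-al,\ j+al):j,l\in\mathbb Z\}$$
is admissible, with
$$D=\tfrac1{2a},\qquad \Gamma_a^\perp=\{(am-n,\ am+n):m,n\in\mathbb Z\}.$$

**Main Theorem** (Björklund–Hartnick [1, Theorems 4.2 and 1.4]). *Let $\Gamma=\Gamma_a$ and $\gamma>2$. Suppose that $\|m_ka\|\le m_k^{-\gamma}$ for positive integers $m_k\to\infty$, and put $u_k=2m_k^{-\gamma}$. Then for almost every $b\in(0,1/(2a)]$ there is a subsequence along which*
$$\sigma_b(B_{u_k})/u_k^{\delta}\to\infty\qquad\text{for all }\delta>2/\gamma .$$
*In particular, for every $\alpha>0$ there is a cut-and-project process with $d=h=1$ and an interval window such that $\limsup_{\varepsilon\to0}\sigma(B_\varepsilon)/\varepsilon^\alpha=\infty$.*

### Previous work

The proof in [1] estimates the sum of the atoms of $\sigma_b$ (the Bragg peaks) near the origin. After the diffraction formula it takes ten lemmas, numbered 4.3–4.12. These use three Poisson summations, a third-order Taylor expansion, oscillatory integral estimates and Weyl's metric equidistribution theorem.

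There are three closely related later results.

* In an appendix to [2], Björklund and Hartnick bound the number variance from below for Liouville lattices and ball windows of generic radius.
* Jeon and Sakai [3, Theorem S1] compute the decay exponent of the diffraction for fields on $\mathbb Z$ generated by a circle rotation. They bound the diffraction from below by single resonant peaks. Their theorem assumes that these peaks are not abnormally small, a condition they argue is generic.
* Björklund [4, Appendix B] obtains large number variance for rotation codings with window $[0,1/2)$, for a dense $G_\delta$ set of rotation numbers.

So the idea of keeping one peak is not new. The shortest proof of the Main Theorem that I know how to assemble from earlier work keeps one peak, as in [3], and then shows that the peak is large by Weyl's metric theorem, as in [1, Lemma 4.4]. That theorem rests in turn on Weyl's criterion, a mean-square bound for exponential sums, and an almost-everywhere convergence argument.

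### What is new

The proof below uses neither the analytic estimates of [1] nor equidistribution. The size of the peak is controlled by the integrability of $|\sin t|^{-1/2}$. The result is also stronger.

**Theorem A.** *Let $\Gamma\subset\mathbb R\times\mathbb R$ be any admissible lattice, and let $(x_k,y_k)\in\Gamma^\perp$ be any sequence with $|y_k|\ge1$. Then for almost every $b>0$,*
$$\limsup_{k\to\infty}\ y_k^2\,\sigma_b(B_{|x_k|})>0 .$$

This gives the Main Theorem for every $\gamma>0$ and almost every $b>0$, together with a positive lower bound at the endpoint $\delta=2/\gamma$.

The existence statement needs no generic choice of parameters, by either measure or category.

**Theorem B.** *Take the lattice $\Gamma_a$ and the window $[-\frac18,\frac18]$.*

1. *If $a=\sum_{j\ge1}2^{-j!}$, then $\limsup_{\varepsilon\to0}\sigma(B_\varepsilon)/\varepsilon^\alpha=\infty$ for all $\alpha>0$.*
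2. *For every positive function $\psi$ with $\psi(\varepsilon)\to0$ as $\varepsilon\to0$, there is an irrational $a>0$ with $\limsup_{\varepsilon\to0}\sigma(B_\varepsilon)/\psi(\varepsilon)=\infty$.*

Section 2 contains the complete proofs of these three theorems. Sections 3 and 4 are complements, on sharpness and on the other principal examples of [1]. No result of [1] is assumed anywhere.

## 2. The proofs

### The diffraction formula

We first derive the classical formula for $\sigma$, which goes back to Meyer (see [1, Appendix A]). As a function of $\omega$, the sum $\sum_{s\in\Lambda_\omega}f(s)$ is the $\Gamma$-periodization of $f\otimes1_W$. It is bounded, and by unfolding its Fourier coefficient at $(x,y)\in\Gamma^\perp$ is $D^{-1}\hat f(x)\hat 1_W(y)$. By Parseval's identity, its variance is the sum of the squared moduli of the coefficients with $(x,y)\neq0$. Hence
$$\sigma=D^{-2}\sum_{(x,y)\in\Gamma^\perp\setminus\{0\}}|\hat1_W(y)|^2\,\delta_x. \tag{1}$$
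Now take $W=[-b,b]$ and keep one term. For every $(x,y)\in\Gamma^\perp$ with $y\ne0$,
$$\sigma_b(B_{|x|})\ \ge\ \frac{\sin^2(2\pi by)}{(\pi Dy)^2}. \tag{2}$$

### Proof of Theorem A

The function $g(t)=|\sin2\pi t|^{-1/2}$ is even and $1$-periodic, and $I=\int_0^1g$ is finite. For $L>0$ and $|y|\ge1$,
$$\int_0^Lg(by)\,db=\frac1{|y|}\int_0^{L|y|}g\ \le\ (L+1)I .$$
By Fatou's lemma, $\liminf_k g(by_k)<\infty$ for almost every $b\in(0,L)$, and hence for almost every $b>0$. This says that $\limsup_k\sin^2(2\pi by_k)>0$. Now apply (2). ∎

The fact that $\sin(2\pi by_k)\not\to0$ for almost every $b$ is a form of the classical Cantor–Lebesgue theorem. The simplification is that nothing stronger is needed.

### Proof of the Main Theorem

Let $n_k$ be the integer nearest to $am_k$, and put
$$(x_k,y_k)=(am_k-n_k,\ am_k+n_k)\in\Gamma_a^\perp .$$
Then $|x_k|\le u_k$ and $y_k\sim2am_k$, so $y_k\ge1$ for large $k$. By Theorem A, for almost every $b>0$ there are $c>0$ and a subsequence along which
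$$\sigma_b(B_{u_k})\ \ge\ c\,m_k^{-2}=c\,(u_k/2)^{2/\gamma}.$$
Since $u_k\to0$, along this one subsequence $\sigma_b(B_{u_k})/u_k^\delta\to\infty$ for all $\delta>2/\gamma$.

For the last assertion, take $a$ to be a Liouville number and $\gamma>\max(2,2/\alpha)$, or use Theorem B. ∎

### Proof of Theorem B

Let $N_1<N_2<\cdots$ be positive integers with $N_{k+1}-N_k\to\infty$, and put $a=\sum_j2^{-N_j}$. Its binary expansion is not eventually periodic, so $a$ is irrational.

Fix $k$, and take $m=2^{N_k}$ and $n=\sum_{j\le k}2^{N_k-N_j}$. Note that $n$ is **odd**. The dual vector $(x,y)=(am-n,\ am+n)$ satisfies
$$0<x\le\varepsilon_k:=2^{1+N_k-N_{k+1}}\le1,\qquad y=2n+x,\qquad 0<Dy\le m .$$
With $b=1/8$, the oddness of $n$ gives
$$\sin^2(2\pi by)=\sin^2\Big(\frac{\pi n}2+\frac{\pi x}4\Big)=\cos^2\frac{\pi x}4\ge\frac12 .$$
So (2) yields
$$\sigma(B_{\varepsilon_k})\ \ge\ \frac{4^{-N_k}}{2\pi^2}.$$

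For part 1, take $N_k=k!$. Then $\varepsilon_k=2^{1-k\cdot k!}$, so $4^{-N_k}/\varepsilon_k^\alpha=2^{(\alpha k-2)k!-\alpha}\to\infty$.

For part 2, choose $N_{k+1}\ge N_k+k$ inductively, so large that $\psi(\varepsilon_k)\le4^{-N_k}/k$. ∎

## 3. Sharpness

The following upper bound shows that discarding the other peaks costs nothing in the exponent. It is the packing argument of [1, Section 5], included with no claim of novelty.

In any dimensions $d,h$, put
$$Y(\varepsilon)=\min\{|y|:\ (x,y)\in\Gamma^\perp\setminus\{0\},\ |x|\le\varepsilon\}.$$
The set is nonempty by Minkowski's theorem. Since $\Gamma^\perp$ is discrete and has no nonzero vector with $x=0$, we have $Y(\varepsilon)\to\infty$ as $\varepsilon\to0$.

Following [1], call $W$ *Fourier smooth with exponent $\vartheta>0$* if $|\hat1_W(y)|^2\ll(1+|y|)^{-h-\vartheta}$. Intervals and Euclidean balls have $\vartheta=1$. For a Fourier smooth window and small $\varepsilon$,
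$$\sigma(B_\varepsilon)\ll Y(2\varepsilon)^{-h-\vartheta}. \tag{3}$$

To see this, write $Y=Y(2\varepsilon)$, and list the nonzero dual vectors with $|x|\le\varepsilon$ as $(x_j,y_j)$, with $|y_1|\le|y_2|\le\cdots$. The $y_j$ are at distance at least $Y$ from each other and from $0$. So the open balls of radius $Y/2$ about $y_1,\dots,y_j$ are disjoint and lie in $B_{3|y_j|/2}$. Comparing volumes gives $|y_j|\ge Yj^{1/h}/3$. Inserting this in (1) proves (3), since $\sum_j j^{-1-\vartheta/h}<\infty$.

For example, if $\|ma\|\gg m^{-\gamma}$ for all $m\ge1$, then $\Gamma_a$ has $Y(\varepsilon)\gg\varepsilon^{-1/\gamma}$. Hence $\sigma_b(B_\varepsilon)\ll\varepsilon^{2/\gamma}$, which matches the lower bound in Section 2. The endpoint bound also gives an exact criterion.

**Corollary.** *Let $\Gamma\subset\mathbb R\times\mathbb R$ be admissible. If $|x|y^2\to\infty$ as $x\to0$ with $(x,y)\in\Gamma^\perp\setminus\{0\}$, then the process with window $[-b,b]$ is hyperuniform for every $b>0$. Otherwise it is non-hyperuniform for almost every $b>0$. For $\Gamma_a$, the condition is that $m^2\|ma\|\to\infty$ as $m\to\infty$.*

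*Proof.* If the condition holds, apply it to vectors attaining $Y(\varepsilon)$. This gives $\varepsilon Y(\varepsilon)^2\to\infty$, so $\sigma_b(B_\varepsilon)=o(\varepsilon)$ by (3).

If it fails, there are nonzero dual vectors with $x_k\to0$ and $|x_k|y_k^2$ bounded. Then $|y_k|\ge Y(|x_k|)\to\infty$, and Theorem A gives $\limsup_k\sigma_b(B_{|x_k|})/|x_k|>0$ for almost every $b$.

For $\Gamma_a$, as $x\to0$ we have $|m|\to\infty$, $|x|=\|ma\|$ and $y\sim2am$. Conversely, if $m^2\|ma\|$ is bounded along a sequence $m\to\infty$, then $\|ma\|\to0$ along it. These two observations give the last assertion. ∎

## 4. Two further theorems of Björklund and Hartnick

### Generic lattices are hyperuniform

Theorem A used a fractional moment in the window. A fractional moment in the lattice proves generic hyperuniformity, without the repellence criterion or the Khintchine–Groshev theorem used in [1].

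Put $N=d+h$ and write $\Gamma^\perp=A\mathbb Z^N$. "Almost every lattice" refers to Lebesgue measure on the matrix $A$. This is the invariant measure class used in [1], since $A\mapsto A^{-T}$ preserves null sets. A lattice is admissible exactly when neither it nor its dual has a nonzero vector with vanishing $\mathbb R^d$-component, and this holds for almost every $A$.

**Theorem C.** *Suppose that $\hat1_W\in L^p(\mathbb R^h)$ with $0<p<2$. For almost every lattice, $\sigma(B_\varepsilon)=O(\varepsilon^\kappa)$ as $\varepsilon\to0$, for every $\kappa<2d/p$. In particular, the process is hyperuniform.*

*Proof.* We first prove a weak form of Siegel's mean value theorem [5]: if $F\ge0$ is Borel and integrable on $\mathbb R^N$, then
$$\sum_{v\in\mathbb Z^N\setminus\{0\}}F(Av)<\infty\qquad\text{for almost every }A. \tag{4}$$
Let $K$ be the set of $A$ such that $A$ and $A^{-1}$ have operator norm at most $M$. Both $K$ and Lebesgue measure are invariant under right multiplication by orthogonal matrices. Rotating $v$ to $|v|e_1$ and integrating column by column gives
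$$\int_KF(Av)\,dA\ \ll_M\ |v|^{-N}\int_{|v|/M\le|z|\le M|v|}F(z)\,dz .$$
A given $z\neq0$ lies in the domain on the right for at most $(3M|z|)^N$ nonzero integer vectors $v$, and each of these has $|v|^{-N}\le(M/|z|)^N$. So the sum of these integrals over $v$ is $\ll_M\int F$. Since $M$ is arbitrary, (4) follows.

Apply (4), for each rational $r\in(0,d)$, to the integrable function
$$F_r(x,y)=1_{\{0<|x|\le1\}}\,|x|^{-r}\,|\hat1_W(y)|^p .$$
Since $t\mapsto t^{p/2}$ is subadditive, (1) gives, for $\varepsilon\le1$,
$$\big(D^2\sigma(B_\varepsilon)\big)^{p/2}\le\sum_{\substack{(x,y)\in\Gamma^\perp\\0<|x|\le\varepsilon}}|\hat1_W(y)|^p\le\varepsilon^r\sum_{v\ne0}F_r(Av).$$
Thus $\sigma(B_\varepsilon)=O(\varepsilon^{2r/p})$, and $r$ can be taken arbitrarily close to $d$. ∎

If $W$ is Fourier smooth with exponent $\vartheta$, then every $p\in(2h/(h+\vartheta),2)$ is allowed, and hence every $\kappa<d(h+\vartheta)/h$. Taking $\kappa=d(h+\vartheta)/(h+\delta)$ with $\delta>0$ gives exactly the bound of [1, Theorems 1.7 and 5.4]. Theorem C also covers boxes, for every $\kappa<2d$, although boxes are not Fourier smooth when $h\ge2$.

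### Positive asymptotic number variance

A Meyer set is a relatively dense set whose difference set is uniformly discrete. Theorem 1.5 of [1] asserts that there is a stationary ergodic random Meyer set $\Lambda\subset\mathbb R$ with two properties:

* $\Lambda$ lies in a random translate of $\mathbb Z$, which is covered by two translates of $\Lambda$;
* the limit $\lim_{R\to\infty}\operatorname{Var}\#(\Lambda\cap[-R,R])/(2R)$ exists and is positive.

The example in [1] uses the 2-adic solenoid, a coboundary criterion and lacunary Fourier series. A different example, built from coin tosses, suffices.

Let $U$ be uniform on $[0,2)$, let $\xi_j$ ($j\in\mathbb Z$) be uniform on $\{0,1\}$, and take all of these independent. Put
$$\Lambda=U+\big(2\mathbb Z\cup\{2j+1:\xi_j=1\}\big).$$
This process is a factor of the constant-roof suspension of a Bernoulli shift, so it is stationary and ergodic. Since $U+2\mathbb Z\subset\Lambda\subset U+\mathbb Z$, it is a Meyer set, and $\Lambda\cup(\Lambda+1)=U+\mathbb Z$.

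Given $U$, the count $\#(\Lambda\cap[-R,R])$ has mean $3R/2+O(1)$ and variance $R/4+O(1)$, uniformly in $U$. By the law of total variance, its variance is $R/4+O(1)$. The limit therefore equals $1/8$. ∎
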